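\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\BB}{\mathbb B}
\newcommand{\Sk}{\mathbb S^k}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\pat}{{\mathsf p}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\Large\bf The smallest detectable thickness: sharp thresholds for deciding whether a set is full dimensional
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A random sample of size $n$ is drawn on an unknown compact set $S\subset\R^d$. Either $S$ is a manifold of dimension less than $d$, or it consists of the points within distance $R$ of a $k$-dimensional manifold. We find, up to constant factors, the smallest $R$ for which these two situations can be told apart. For $C^\beta$ manifolds of positive reach the threshold is $n^{-(\beta+1)/k}$ if $k\ge2$, and $n^{-(\beta+1)}(\log n)^{-(\beta-1)}$ if $k=1$. This is polynomially smaller than the error with which a manifold can be reconstructed, even from noiseless data. Above the threshold the thickness is detected by a test that is computed by linear programming, uses neither $k$ nor $R$, and never errs on a manifold of the class. In the same range $R$ can be estimated with small relative error. Below the threshold no test is appreciably better than guessing, even for almost uniform distributions on or around small perturbations of a sphere.
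\end{abstract}

\section{Introduction}

\noindent\textit{The setting and earlier work}. Manifold estimation starts from the premise that the data lie on, or near, a set of low dimension. Aaron, Cholaquidis and Cuevas \cite{ACC} asked how to check this premise: does the support have interior points, and if it is a thickened copy of a lower-dimensional set, how thick is it? Using unions of balls and $r$-convex hulls, they gave almost surely consistent answers for a fixed support. The dependence on the thickness was left to a simulation \cite[Table 1]{ACC}, which records the sample size needed to recognize a thin shell around a sphere. Several neighbouring questions have a quantitative theory:

\smallskip
Reconstruction of a manifold from noiseless data, \cite{GPVWb,AL}.

Reconstruction from noisy data, \cite{GPVWa,AS,FILN}.

Deciding the dimension of a manifold observed without noise, \cite{KRW}.

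Testing whether a distribution is close to a manifold in mean square, \cite{FMN}.
\smallskip

\noindent A $k$-dimensional $C^\beta$ manifold cannot be reconstructed with Hausdorff error of smaller order than $n^{-\beta/k}$ \cite{GPVWb,AL}. An argument that first recovers the manifold and then inspects the residuals is therefore limited to thicknesses above this order. To our knowledge, the actual limit of detection has not been determined before.

\

\noindent\textit{The problem, the results and the plan of the paper}. We compare the two models of \cite{ACC}.
\begin{itemize}
\item[] \textit{Noiseless model}: the sample is drawn on a manifold of dimension less than $d$.
\item[] \textit{Parallel model}: the sample is drawn on the set of points within distance $R$ of a $k$-dimensional manifold, with a density bounded below by a multiple of the uniform one.
\end{itemize}
For manifolds of class $C^\beta$, where $\beta\ge2$ is an integer, put
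\begin{equation}\label{rate}
r_{n,k}=\begin{cases} n^{-(\beta+1)/k},&k\ge2,\\ n^{-(\beta+1)}(\log n)^{-(\beta-1)},&k=1.\end{cases}
\end{equation}
We prove that the minimax sum of the two error probabilities tends to $0$ if $R/r_{n,k}\to\infty$, and to $1$ if $R/r_{n,k}\to0$. A bound on the reach corresponds to $\beta=2$. In that case detection takes of order $R^{-k/3}$ observations for $k\ge2$, and $(R\log(1/R))^{-1/3}$ for curves. Reconstruction to accuracy $R$ takes at least of order $R^{-k/2}$.

The exponent has a simple origin. Neighbouring observations are typically $n^{-1/k}$ apart along the manifold, and they determine its slope to within $n^{-(\beta-1)/k}$. The closest pair, however, is only $n^{-2/k}$ apart. A normal displacement within that pair is visible once it exceeds the product of the last two numbers. The main work is to show that nothing is gained by pooling the weaker evidence of all the other pairs and clusters.

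The closest methods come from variance estimation in regression with random design, where close pairs were used in \cite{RLTV,SGWH}. Dobriban et al.\ \cite{DMRW} and Aronow and Lopatto \cite{ArL} combine a close pair with a local polynomial, and the configuration used in Theorem \ref{th:grad} for $k\ge2$ is theirs. The paper \cite{ArL} also gives a lower bound, sharp up to a factor $e^{C\sqrt{\log n}}$. It uses overlapping random perturbations of the regression function and of the design density. It also uses cardinal polynomials, with linear and three-point factors, expanded in products of functions of one observation. Our perturbations and Lemma \ref{lem:interp} are of the same type. In \cite{DMRW,ArL} the variance is bounded away from zero, whereas one of our hypotheses has no noise at all. We also obtain the least favourable priors differently, by duality and analytic continuation, which loses only a constant factor. Duality was combined with Hadamard's theorem, for linear functionals of mixtures, by Polyanskiy and Wu \cite{PW}.

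Section \ref{sec:back} fixes the models. Section \ref{sec:upper} gives the test and the estimator of $R$. Section \ref{sec:lower} proves the matching lower bound. Section \ref{sec:final} comments on computation and on what remains open.

\section{Geometric background and models}\label{sec:back}

\noindent\textit{Notation}. The Euclidean norm is $|\cdot|$, $\B(x,r)$ is a closed ball, and $B(S,r)=\{y:d(y,S)\le r\}$ is the parallel set of $S$. Lebesgue measure is $\mu_d$, and $\omega_d=\mu_d(\B(0,1))$. The sample is $\mathcal Y_n=\{Y_1,\dots,Y_n\}$. For $\Phi\in C^{\beta-1,1}(\R^d)$ we put $\|\Phi\|_\beta=\max_{|\alpha|\le\beta}\|\partial^\alpha\Phi\|_\infty$. In any dimension, $\chi$ is a fixed smooth, radially nonincreasing function, equal to $1$ on $\{|y|\le1/2\}$ and to $0$ on $\{|y|\ge1\}$.

We fix integers $d,\beta\ge2$ and numbers $\tau\in(0,1/2]$ and $L>0$. All constants may depend on these, and the letters $c,C$ may change value from line to line.

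\

\noindent\textit{Regularity conditions}. A closed set has reach at least $\tau$ if every point at distance less than $\tau$ from it has a unique nearest point in it \cite{Fed}.

\begin{definition}
For $1\le k<d$, let $\mathfrak M_k$ be the class of non-empty compact $k$-dimensional $C^\beta$ submanifolds $\M\subset\R^d$, without boundary and of reach at least $\tau$, with the following property. For each $x\in\M$ there is a $C^\beta$ map $g_x:\{t\in T_x\M:|t|<\tau/8\}\to(T_x\M)^\perp$, with $g_x(0)=0$, $Dg_x(0)=0$ and $\|D^ig_x\|\le L$ for $1\le i\le\beta$, whose graph $\{x+t+g_x(t)\}$ lies in $\M$ and contains all points of $\M$ at distance less than $\tau/8$ from $x$. Put $\mathfrak M=\bigcup_k\mathfrak M_k$.
\end{definition}

When $\beta=2$ and $L\ge C/\tau$, the graph property follows from the bound on the reach; see, e.g., \cite{FILN}. We take $L$ large enough for $\mathfrak M_k$ to contain the unit sphere $\Sk\subset\R^{k+1}\subset\R^d$ and all its sufficiently small $C^\beta$ perturbations. The stability of the reach under such perturbations is \cite[Theorem 4.19]{Fed}.

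\begin{definition}
The class $\mathcal P_0$ consists of all distributions concentrated on some $\M\in\mathfrak M$. For $a,R>0$, the class $\mathcal P_k(R,a)$ consists of the distributions $P$ such that $P\ge aR^{k-d}\mu_d$ on $B(\M,R)$ for some $\M\in\mathfrak M_k$, called the core of $P$.

A distribution is $\eta$-uniform on $\M$, or on $B(\M,R)$, if that set is its support and its density on it, with respect to $k$-dimensional or $d$-dimensional volume respectively, has supremum at most $1+\eta$ times its infimum.
\end{definition}

The volume of $B(\M,R)$ is of order $R^{d-k}$, so $\mathcal P_k(R,a)$ contains the parallel model. For a suitable $a$ it also contains the law of $X+RZ$, where $X$ has a density bounded below on $\M$, $Z$ is an independent standard Gaussian vector and $R\le\tau$.

\begin{proposition}\label{prop:def}
There is a constant $\Lambda$ such that, for all $\M\in\mathfrak M$ and $x\in\M$, some function $\Phi$ satisfies $\Phi=0$ on $\M$, $|\nabla\Phi(x)|=1$ and $\|\Phi\|_\beta\le\Lambda$.
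\end{proposition}
\begin{proof}
Take a unit normal $e$ at $x$. For tangent $t$ and normal $v$, set $\Phi(x+t+v)=\chi(16(t+v)/\tau)\,e\cdot(v-g_x(t))$.
\end{proof}

\noindent\textit{Whitney fields}. A Whitney field on a finite set $E\subset\R^d$ is a family $(Q_y)_{y\in E}$ of polynomials of degree less than $\beta$ such that
\begin{equation}\label{field}
|\partial^\alpha Q_y(y)|\le1,\qquad|\partial^\alpha(Q_y-Q_z)(y)|\le|y-z|^{\beta-|\alpha|}\qquad(y,z\in E,\ |\alpha|<\beta).
\end{equation}
The next statement combines Taylor's formula with Whitney's extension theorem \cite[Chapter VI, Theorem 4]{Stein}.

\begin{proposition}\label{prop:whitney}
There is $C_W=C_W(d,\beta)$ such that the Taylor polynomials on $E$ of any $\Phi$ with $\|\Phi\|_\beta\le1/C_W$ form a Whitney field, and every Whitney field consists of the Taylor polynomials of some $\Phi$ with $\|\Phi\|_\beta\le C_W$.
\end{proposition}

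\section{Detecting full dimensionality above the threshold}\label{sec:upper}

\subsection{A gradient inequality}

A smooth function that is small on all of $B(\M,R)$ has a small gradient on $\M$. Above the threshold, it is enough for the function to be small on the sample.

\begin{theorem}\label{th:grad}
Let $1\le k<d$ and $\eps\in(0,1)$. There is $R_0\in(0,\min(\eps,\tau))$ such that, for every $a>0$, there are $K$ and $n_0$ with the following property. Let $n\ge n_0$ and $Kr_{n,k}\le R\le R_0$, let $P\in\mathcal P_k(R,a)$ have core $\M$, and let $x\in\M$. Then, with probability at least $1-\eps$, the ball $\B(x,\eps)$ meets $\mathcal Y_n$ and, simultaneously for all $\Phi\in C^{\beta-1,1}(\R^d)$,
\begin{equation}\label{grad}
|\nabla\Phi(x)|\le\frac1R\max_{Y_i\in\B(x,\eps)}|\Phi(Y_i)|+\eps\|\Phi\|_\beta .
\end{equation}
\end{theorem}
\begin{proof}
We may assume that $\eps$ is small, and we take $R_0=\eps^2$. Normalize $\|\Phi\|_\beta=1$ and put $H=\max_{Y_i\in\B(x,2\eps)}|\Phi(Y_i)|$. In this proof $C$ does not depend on $\eps$ or $a$, while $c$ may. Since $|\nabla\Phi|\le C$, it suffices to prove
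\begin{equation}\label{grad2}
|\nabla\Phi(x)|\le(1+C\eps)H/R+C\eps
\end{equation}
and then to replace $\eps$ by a small multiple of itself.

For tangent $|t|\le\eps$ and normal $|w|\le1$, let $y(t,w)=x+t+g_x(t)+Rw$. This map is injective, has Jacobian $R^{d-k}$, and takes values in $B(\M,R)\cap\B(x,2\eps)$. Outside an event of probability $o(1)$, the sample therefore contains the image of a Poisson process of intensity $(an/2)\,dt\,dw$. Indeed, one can keep a Poisson$(n/2)$ number of observations and thin them.

Let $\phi(t)=\Phi(y(t,0))$, whose derivatives up to order $\beta$ are bounded by $C$. The tangential part of $\nabla\Phi(x)$ is $\nabla\phi(0)$; call its normal part $b$. At each point $(t,w)$ of the process,
\begin{equation}\label{taylor}
|\phi(t)+R\,b\cdot w|\le H+C\eps R,\qquad\text{and so}\qquad|\phi(t)|\le H+CR .
\end{equation}

\textit{Step 1: the tangential part.} Let $(e_i)$ be an orthonormal basis of $T_x\M$. With probability $1-o(1)$, the process has points with $t$ within $\eps/(10k)$ of each of $0,\eps e_1/2,\dots,\eps e_k/2$. By Taylor's formula, \eqref{taylor} and $R\le\eps^2$,
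\[
|\nabla\phi(0)|\le C(H+R+\eps^2)/\eps\le C\eps(H/R+1).
\]

\textit{Step 2: a close pair.} Fix a unit normal $e$. We claim that, with probability as close to $1$ as we wish when $K$ and $n$ are large, the process has two points $(t_0,w_0)$ and $(t_1,w_1)$ such that $|w_0+e|\le\eps$, $|w_1-e|\le\eps$ and, for all $\Phi$,
\begin{equation}\label{pair}
|\phi(t_1)-\phi(t_0)|\le C\eps(H+R).
\end{equation}
Let $h=n^{-1/k}$ and $\delta=\eps Kr_{n,k}/h^\beta$. Then $\delta h^\beta\le\eps R$, and $\delta\to0$ as $n\to\infty$. The ball $\{|t|\le\eps\}$ contains $cn$ disjoint cubes of side $h$, and the process is independent from cube to cube. It is thus enough to describe a suitable configuration whose probability in each cube is at least $cK^k/n$.

Let $k\ge2$. In the unit cube fix $N=\binom{k+\beta-1}{k}$ disjoint small balls such that any $z_1,\dots,z_N$, one in each ball, satisfy $\sup|\nabla Q|\le C\max_i|Q(z_i)|$ on the cube for all polynomials $Q$ of degree less than $\beta$. Small balls around a unisolvent set have this property. Require that a cube of side $h$ contain one point in each rescaled ball, and two further points $t_0,t_1$ with $|t_1-t_0|\le\delta h$ and with the prescribed $w_0,w_1$. This has probability at least $c\delta^k\ge cK^k/n$. Comparing $\phi$ with a Taylor polynomial and using \eqref{taylor} gives $|\nabla\phi|\le C(H+R+h^\beta)/h$ on the cube. This implies \eqref{pair}.

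Let $k=1$. Require points $t_0$ and $t_i=t_0+hu_i$, $1\le i\le\beta$, with $t_0$ in the first half of the interval, with the prescribed $w_0,w_1$, and with
\[
u_2\ge\delta^{1/(2\beta)},\quad u_{i+1}\ge2u_i\ \ (2\le i<\beta),\quad u_\beta\le\tfrac12,\quad 0<u_1\le\delta/(u_2\cdots u_\beta).
\]
Integrating first in $u_1$ shows that the probability is at least $c\delta\log^{\beta-1}(1/\delta)\ge cK/n$. Also $u_1/u_2\le\delta^{1/4}\le\eps$ for large $n$. Let $Q$ be the polynomial of degree less than $\beta$ interpolating $\phi$ at $t_0,t_2,\dots,t_\beta$. Then $|\phi(t_1)-Q(t_1)|\le Ch^\beta u_1\cdots u_\beta\le C\eps R$. For $i\ge2$, the Lagrange polynomial of $t_i$ has modulus at most $Cu_1/u_i\le C\eps$ at $t_1$. Hence $|Q(t_1)-\phi(t_0)|\le C\eps(H+R)$, and \eqref{pair} follows.

\textit{Step 3: the normal part.} Apply Step 2 to every $e$ in a finite $\eps$-net of the unit normal sphere. If $b\ne0$, choose $e$ within $\eps$ of $b/|b|$. By \eqref{taylor} and \eqref{pair}, $R|b\cdot(w_1-w_0)|\le2H+C\eps(H+R)$. Thus $|b|\le(1+C\eps)H/R+C\eps$. With Step 1, this proves \eqref{grad2}.
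\end{proof}

\subsection{The test}

Define
\begin{equation}\label{Gamma}
\Gamma_n=\min_{y\in\mathcal Y_n}\ \max_{Q}\ \max_{1\le l\le d}\ \partial_lQ_y(y),
\end{equation}
where $Q$ ranges over the Whitney fields on $\mathcal Y_n$ with $Q_z(z)=0$ for all $z\in\mathcal Y_n$. We declare the support full dimensional when $\Gamma_n<\gamma_0:=(\sqrt d\,C_W\Lambda)^{-1}$.

\begin{theorem}\label{th:test}
(i) If $P\in\mathcal P_0$, then $\Gamma_n\ge\gamma_0$ almost surely, for every $n$.

(ii) For all $1\le k<d$ and $a,\eps>0$ there are $K$ and $n_0$ such that $\Gamma_n\le\eps$ with probability at least $1-\eps$, whenever $n\ge n_0$, $Kr_{n,k}\le R\le\tau$ and $P\in\mathcal P_k(R,a)$.
\end{theorem}
\begin{proof}
(i) Given $y\in\mathcal Y_n$, take the function of Proposition \ref{prop:def} at $y$. The Taylor polynomials of $\pm\Phi/(C_W\Lambda)$ are admissible in \eqref{Gamma}.

(ii) Let $R\le R_0$ and work on the event of Theorem \ref{th:grad}. Every admissible field extends to a function $\Phi$ that vanishes on $\mathcal Y_n$ and has $\|\Phi\|_\beta\le C_W$. By \eqref{grad}, $|\nabla\Phi|\le C\eps$ on $\B(x,\eps)$, and this ball contains an observation. So $\Gamma_n\le C\eps$, which suffices. If $R_0<R\le\tau$, then $P\in\mathcal P_k(R_0,a(R_0/\tau)^{d-k})$. Since $R_0$ does not depend on $a$, the first case applies.
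\end{proof}

\subsection{Estimation of the noise level}

Let $\hat R_n=\inf\{r\ge0:\mathcal Y_n\subset B(\M',r)\text{ for some }\M'\in\mathfrak M\}$. Under $\mathcal P_0$ this is zero.

\begin{corollary}\label{cor:R}
For all $1\le k<d$ and $a,\eps>0$ there are $K$ and $n_0$ such that $(1-\eps)R\le\hat R_n\le R$ with probability at least $1-\eps$, whenever $n\ge n_0$, $Kr_{n,k}\le R\le\tau/2$, and $P\in\mathcal P_k(R,a)$ has core $\M$ and support $B(\M,R)$.
\end{corollary}
\begin{proof}
Clearly $\hat R_n\le R$. Fix $x\in\M$, and suppose that $\mathcal Y_n\subset B(\M',r)$ with $r\le R$.

If $R\le R_0$, work on the event of Theorem \ref{th:grad}. Some $x'\in\M'$ lies in $\B(x,2\eps)$. Let $\Phi$ be given by Proposition \ref{prop:def} for $\M'$ and $x'$. On $\B(x,2\eps)$ we have $\bigl||\nabla\Phi|-1\bigr|\le C\eps$, so $|\Phi(Y_i)|\le(1+C\eps)r$ for $Y_i\in\B(x,\eps)$. Now \eqref{grad} gives $r\ge(1-C\eps)R$.

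If $R>R_0$, the sample is $\eps R$-dense in $\B(x,R)$ with probability $1-o(1)$, so $\B(x,R)\subset B(\M',r+\eps R)$. Write $x=x'+te$, where $x'$ is the nearest point of $\M'$, $e$ is a unit normal at $x'$ and $0\le t\le R$. The point $x'+Re$ lies in $\B(x,R)$. It is at distance $R$ from $\M'$, because $R<\tau$ \cite[Theorem 4.8]{Fed}. Hence $r\ge(1-\eps)R$.
\end{proof}

\section{Impossibility below the threshold}\label{sec:lower}

Put $m=d-k$. For $u\in\Sk$ and $v\in\R^m$ with $|v|<1/2$, let $\iota(u,v)=((1+v_1)u,v_2,\dots,v_m)\in\R^d$. For small $F:\Sk\to\R^m$, let $\M_F=\{\iota(u,F(u)):u\in\Sk\}$.

\begin{theorem}\label{th:lower}
Let $1\le k<d$ and $\eta\in(0,1)$. There are $c_0>0$ and $n_0$ such that, for $n\ge n_0$ and $0<R\le c_0r_{n,k}$, every test $\varphi=\varphi(Y_1,\dots,Y_n)\in[0,1]$ satisfies
\[
\sup_{P_0}\E_{P_0}\varphi+\sup_{P_1}\E_{P_1}(1-\varphi)\ge1-\eta .
\]
Here $P_0$ ranges over the $\eta$-uniform distributions on manifolds $\M_F\in\mathfrak M_k$ with $\|F\|_{C^\beta}\le\eta$, and $P_1$ over the $\eta$-uniform distributions on their parallel sets $B(\M_F,R)$.
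\end{theorem}

For small $\eta$, the distributions $P_1$ belong to $\mathcal P_k(R,a_0)$ with some $a_0=a_0(d)>0$. Theorems \ref{th:test} and \ref{th:lower} therefore give the result announced in the introduction.

\begin{corollary}\label{cor:main}
Let $0<a\le a_0$ and $0<R_n\le\tau$. The minimax risk
\[
\inf_\varphi\Big\{\sup_{P\in\mathcal P_0}\E_P\varphi+\sup_{P\in\mathcal P_k(R_n,a)}\E_P(1-\varphi)\Big\}
\]
tends to $0$ if $R_n/r_{n,k}\to\infty$, and to $1$ if $R_n/r_{n,k}\to0$.
\end{corollary}

\begin{remark}
The test of Theorem \ref{th:test} works for arbitrary distributions on manifolds of unknown dimension. Theorem \ref{th:lower} shows that its rate cannot be improved by knowing $k$ and $R$, by assuming almost uniform densities, or by assuming that the support is exactly a parallel set. The range of $R$ in Corollary \ref{cor:R} is also optimal, for estimators that must recognize the case $R=0$.
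\end{remark}

The proof of Theorem \ref{th:lower} covers the sphere by about $n$ cells. In each cell we hide the noise behind a random change of the manifold and of the density.

\subsection{A local experiment}

Let $\BB=\B(0,1/2)\subset\R^k$; its diameter is $1$ and its volume is at most $1$. The functions $e_\nu(x)=\cos(\nu\cdot x)+\sin(\nu\cdot x)$, $\nu\in\mathbb Z^k$, form an orthogonal basis of the real $2\pi$-periodic functions. Let $s=\beta+k+1$ if $k\ge2$, and $s=\beta+5/4$ if $k=1$. For a bounded sequence $\xi=(\xi_\nu)$ in $\R^m$, put
\[
F_\xi=\sum_\nu(1+|\nu|)^{-s}\xi_\nu e_\nu .
\]
Under the law $\pi$, the scalar coordinates $\xi_\alpha$ of $\xi$ are independent, with density $\pi_0(t)\propto e^{-1/(1-t^2)}$ on $(-1,1)$. Since $s>\beta+k$, we then have $\|F_\xi\|_{C^\beta}\le C$.

Fix $\eta_1\in(0,1/2)$, and let $\mathcal D$ be the set of Borel functions $p$ on $\BB$ with $|p-1|\le\eta_1$. Let $V\subset\BB$ be a Borel set, $\rho\in(0,1/2)$ and $\vartheta\in[0,1]$. Let $\zeta=U+\vartheta Z$, with $U$ uniform on the unit ball of $\R^m$ and $Z$ an independent standard Gaussian vector. We observe a Poisson process of intensity $p$ on $\BB$, whose points carry marks. Under $\mathsf P^0_{\xi,p}$ the mark of $x$ is $F_\xi(x)$. Under $\mathsf P^1_{\xi,p}$ it is $F_\xi(x)+\rho\one_V(x)\zeta$, with an independent copy of $\zeta$ for each point.

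\begin{proposition}\label{prop:cell}
There are priors $\Pi_0,\Pi_1$ on $(\xi,p)$, each charging finitely many $p\in\mathcal D$ and only sequences with $|\xi_\alpha|\le1$, such that
\[
{\rm TV}\Big(\int\mathsf P^0_{\xi,p}\,d\Pi_0,\int\mathsf P^1_{\xi,p}\,d\Pi_1\Big)\le\begin{cases}C\rho^k,&k\ge2,\\ C\rho\log^{\beta-1}(1/\rho),&k=1.\end{cases}
\]
The constant does not depend on $\rho$, $V$ or $\vartheta$.
\end{proposition}

The proof needs three lemmas. The first describes a shift of $\xi$. For $\ba=(\alpha_1,\dots,\alpha_t)$, let $S_\ba=(-1)^t\partial_{\alpha_1}\cdots\partial_{\alpha_t}\pi/\pi$, where $\pi$ stands for the joint density of the coordinates involved. This is a product of at most $t$ functions $\pm(\pi_0^{(i)}/\pi_0)(\xi_\alpha)$, which are rational with poles only at $\pm1$. So each moment of $S_\ba$ is bounded in terms of its order and of $t$.

\begin{lemma}\label{lem:shift}
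Let $\xi\sim\pi$, $\theta\in\ell^1$ and $q\ge1$. For bounded measurable $\mathcal T$,
\[
\Big|\E\mathcal T(\xi+\theta)-\E\mathcal T(\xi)-\sum_{t=1}^{q-1}\frac1{t!}\sum_{\alpha_1,\dots,\alpha_t}\theta_{\alpha_1}\cdots\theta_{\alpha_t}\E[\mathcal T(\xi)S_\ba(\xi)]\Big|\le C_q\|\mathcal T\|_\infty\|\theta\|_1^q .
\]
For $q=2$, one may replace $\|\theta\|_1$ by $\|\theta\|_2$.
\end{lemma}
\begin{proof}
If $\theta$ has finite support, the $t$-th derivative of $\lambda\mapsto\E\mathcal T(\xi+\lambda\theta)$ is $\sum\theta_{\alpha_1}\cdots\theta_{\alpha_t}\E[\mathcal T(\xi+\lambda\theta)S_\ba(\xi)]$, and Taylor's formula applies. For $q=2$, use
\[
\sum\theta_\alpha\theta_{\alpha'}S_{\alpha\alpha'}=\Big(\sum\theta_\alpha S_\alpha\Big)^2+\sum\theta_\alpha^2(S_{\alpha\alpha}-S_\alpha^2)
\]
and the fact that the $S_\alpha$ are independent and centred. The general case follows by truncation, since the laws of $\xi+\theta$ and $\xi+\theta'$ are within $C\|\theta-\theta'\|_1$ in total variation.
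\end{proof}

\subsection{Interpolation at random nodes}

If $W(z)=\int e^{i\omega\cdot z}d\mu(\omega)$ on $\R^N$, let $\|W\|_B$ be the total mass of $|\mu|$. This norm dominates the supremum norm, is submultiplicative, and does not increase under linear substitutions. For functions supported in a fixed compact set it is at most $C\|W\|_{C^{N+1}}$.

Write $\bx=(x_1,\dots,x_j)$. A \emph{kernel} is a real function
\[
\psi(x;\bx)=\sum_\nu(1+|\nu|)^{-s}\psi_\nu(\bx)e_\nu(x),\qquad\text{with}\quad\mathcal N(\psi):=\sum_\nu\|\psi_\nu\|_B<\infty .
\]
A function of $\bx\in\BB^j$, or a kernel, is \emph{$\delta$-local} if $\delta=1$, or if there is a pair $i\ne l$ such that it vanishes unless $|x_i-x_l|\le2\delta$. Dyadic numbers are those in $\{1,\frac12,\frac14,\dots\}$.

\begin{lemma}\label{lem:interp}
Let $k\ge2$. There are $\kappa\in(0,1/2)$ and $C$ such that, for every $j\ge1$ and $\rho\in(0,1/2)$, there is a kernel $\psi$ with the following properties.

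(i) Outside a subset of $\BB^j$ of measure at most $C^j\rho^k$, we have $\psi(x_1;\bx)=1$ and $\psi(x_l;\bx)=0$ for all $l\ge2$.

(ii) $\psi$ is a finite sum of kernels $\psi^\pat$, each of them $\delta_\pat$-local for some dyadic $\delta_\pat\ge\rho$. For every dyadic $\delta$,
\[
\sum_{\pat:\,\delta_\pat=\delta}\rho\,\mathcal N(\psi^\pat)\le C^j(\rho/\delta)^\kappa .
\]
\end{lemma}
\begin{proof}
Put $y=x-x_1$, $y_l=x_l-x_1$ and $J=s+1$. Let $H$ be a fixed smooth function supported in the unit ball, and let $0<r\le1$. The $2\pi$-periodic extension in $x$ of $H(y/r)$ agrees with $H(y/r)$ for $x,x_1\in\BB$. It is a kernel, and
\begin{equation}\label{bump}
\mathcal N(H(y/r))\le C\sum_\nu(1+|\nu|)^sr^k|\widehat H(r\nu)|\le Cr^{-s}.
\end{equation}
Multiplication by a function $W(\bx)$ multiplies $\mathcal N$ by at most $\|W\|_B$.

\textit{Step 1: a partition of unity.} For dyadic $t$, let $\phi_t(y)=\chi(y/2t)-\chi(y/t)$. These nonnegative functions are supported in $\{t/2\le|y|\le2t\}$, and they sum to $1$ on $\{0<|y|\le1\}$. Expand the product $\prod_{l\ge2}\sum_{t_l}\phi_{t_l}(y_l)$. In each term, order the indices $l$ by increasing $t_l$, breaking ties by index. Record the first $J+1$ indices $l_1,\dots,l_{J+1}$ and their scales $\delta_1\le\dots\le\delta_{J+1}$. If there are too few indices, set the missing scales equal to $1$ and omit the corresponding factors below. Call this record a pattern $\pat$, and put
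\[
r=\delta_{J+1},\qquad\Delta=\delta_2\cdots\delta_J,\qquad\text{so that}\quad\delta_2^{J-1}\le\Delta\le\delta_2 .
\]
Summing the terms with a given pattern yields weights $w_\pat\ge0$, whose sum is $1$ almost everywhere on $\BB^j$. The weight $w_\pat$ is the product of the factors $\phi_{\delta_i}(y_{l_i})$ and of one telescoped factor for each unrecorded $l$, namely $\chi(y_l/2)-\chi(y_l/r)$ or $\chi(y_l/2)-\chi(y_l/2r)$. Every factor has bounded $B$-norm. The weight is $\delta_1$-local, and its support in $\BB^j$ has measure at most $C(\delta_1\Delta)^k$. On this support, $|y_l|\ge r/2$ for all $l\notin\{1,l_1,\dots,l_J\}$.

\textit{Step 2: two formulas.} The kernel
\[
\psi^{\pat,A}=w_\pat\,\chi(2y/r)\prod_{i=1}^J\Big(1-\frac{y\cdot y_{l_i}}{|y_{l_i}|^2}\Big)
\]
equals $w_\pat$ at $x=x_1$ and vanishes at the other $x_l$. Put $z_i=y_{l_i}/\delta_i$. The fraction in the $i$-th factor is $(r/\delta_i)(y/r)\cdot z_i/|z_i|^2$, and the coordinates of $\phi_1(z_i)z_i/|z_i|^2$ have bounded $B$-norm. Expanding the product and using \eqref{bump}, we get
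\begin{equation}\label{normA}
\mathcal N(\psi^{\pat,A})\le C^jr^{-s}\prod_{i=1}^J\frac r{\delta_i}\le\frac{C^j}{\delta_1\Delta}.
\end{equation}

When $j\ge3$ there is a second formula. Let $z_1^*,z_2^*$ be the dual basis of $z_1,z_2$ in their span, let $|z_1\wedge z_2|$ be the area of the parallelogram they generate, and let $\lambda\in(0,1]$. Define $\psi^{\pat,B}$ by replacing the factors $i=1,2$ of $\psi^{\pat,A}$ with
\[
\big(1-\chi(|z_1\wedge z_2|^2/\lambda)\big)\Big(1-\frac{y\cdot z_1^*}{\delta_1}-\frac{y\cdot z_2^*}{\delta_2}\Big).
\]
This kernel also vanishes at every $x_l$ with $l\ge2$. At $x_1$ it equals $w_\pat$, unless $|z_1\wedge z_2|^2<\lambda$. Since $k\ge2$, this exceptional part of the support has measure at most $C(\delta_1\Delta)^k\lambda^{1/2}$.

The vectors $z_i^*$ are polynomials in $(z_1,z_2)$ divided by $|z_1\wedge z_2|^2$. After multiplication by $\phi_1(z_1)\phi_1(z_2)$ and by the cutoff, their derivatives up to order $2k+1$ are therefore at most $C\lambda^{-C_1}$, for some $C_1=C_1(k)\ge1$. The same holds with $1$ in place of $z_i^*$. Choose $\lambda=\delta_2^{\gamma_1}$, where $\gamma_1=1/(2C_1)$. As in \eqref{normA},
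\begin{equation}\label{normB}
\mathcal N(\psi^{\pat,B})\le C^j\lambda^{-C_1}r^{-s}\,\frac r{\delta_1}\prod_{i=3}^J\frac r{\delta_i}=\frac{C^j\delta_2^{1/2}}{\delta_1\Delta}.
\end{equation}

\textit{Step 3: the choice of formula.} Let $\kappa=\gamma_1/(8Jk)$. We distinguish three types of pattern.
\begin{itemize}
\item[(A)] If $\rho/(\delta_1\Delta)\le(\rho\delta_2/\delta_1)^\kappa$, put $\psi^\pat=\psi^{\pat,A}$.
\item[(B)] If not, but $\rho\delta_2^{1/2}/(\delta_1\Delta)\le(\rho\delta_2/\delta_1)^\kappa$, put $\psi^\pat=\psi^{\pat,B}$. This forces $\delta_2<1$, so $j\ge3$.
\item[(C)] Otherwise, discard the pattern.
\end{itemize}
Let $\psi=\sum\psi^\pat$ and $\delta_\pat=\delta_1$. For types (A) and (B) we have $(\rho/\delta_1)^{1-\kappa}\le\Delta\delta_2^{\kappa-1/2}\le1$. Hence $\delta_1\ge\rho$, and the sum is finite. By \eqref{normA} and \eqref{normB}, $\rho\,\mathcal N(\psi^\pat)\le C^j(\rho/\delta_1)^\kappa\delta_2^\kappa$. Given $\delta_1$ and $\delta_2$, there are at most $j^{J+1}(1+\log_2(1/\delta_2))^J$ patterns. Summing over $\delta_2$ proves (ii).

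If a pattern is not of type (A), then
\[
\rho/\delta_1>(\Delta\delta_2^\kappa)^{1/(1-\kappa)}=\Delta(\Delta\delta_2)^{\kappa/(1-\kappa)}\ge\Delta\,\delta_2^{2\kappa J}.
\]
So $\delta_1\Delta<\rho\delta_2^{-2\kappa J}$ for type (B). The same computation gives $\delta_1\Delta<\rho\delta_2^{1/2-2\kappa J}$ for type (C). Up to a null set, interpolation can fail only on the exceptional sets of type (B) and on the supports of type (C). For fixed indices and fixed $\delta_2,\dots,\delta_{J+1}$, their measures form geometric series in $\delta_1$, with total at most
\[
C\rho^k\delta_2^{-2\kappa Jk}\big(\delta_2^{\gamma_1/2}+\delta_2^{k/2}\big)\le C\rho^k\delta_2^{\gamma_1/4}.
\]
Summing over the remaining data of the pattern proves (i).
\end{proof}

\subsection{Statistics with small mean under every density}

Let $T$ be a Borel function of finite marked configurations, with $|T|\le2$. Write $T_\xi(\bx)$ for its value when the points $x_i$ carry the marks $F_\xi(x_i)$. For bounded complex functions $p$, define
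\begin{equation}\label{AG}
A_\xi(p)=\sum_{j\ge0}\frac1{j!}\int_{\BB^j}T_\xi(\bx)\prod_{i=1}^jp(x_i)\,d\bx,\qquad G=\sup_{p\in\mathcal D}\E|A_\xi(p)|<\infty,
\end{equation}
where $\xi\sim\pi$. For $p\in\mathcal D$, the mean of $T$ under $\mathsf P^0_{\xi,p}$ is $e^{-\int p}A_\xi(p)$. The next lemma is where the freedom in the density is used. If $G$ is small, so is the contribution to $T$ of the close pairs at each scale.

\begin{lemma}\label{lem:pair}
Given $K\ge1$, $\eps\in(0,1)$ and $q\ge1$, there is a constant $C$, independent of $T$, with the following property. For all $j\ge1$, dyadic $\delta$, $\delta$-local $W$, Borel functions $g_i$ with $|g_i|\le1$, and $\ba$ of length less than $q$,
\[
\frac1{j!}\Big|\int_{\BB^j}\E[T_\xi(\bx)S_\ba(\xi)]\,W(\bx)\prod_{i=1}^jg_i(x_i)\,d\bx\Big|\le CK^{-j}\|W\|_B\,G^{1-\eps}\delta^{k\eps}.
\]
\end{lemma}
\begin{proof}
Assume first that $\delta<1$. By symmetry, the close pair is $(x_1,x_2)$. Let $c(x)=\lfloor x/2\delta\rfloor\in\mathbb Z^k$. Where $W\ne0$, the difference $c(x_2)-c(x_1)$ lies in $\{-1,0,1\}^k$. Moreover, $W$ is a mixture of exponentials, which can be absorbed into the complex functions $g_i$. It is thus enough to treat $\one\{c(x_2)-c(x_1)=v\}$ in place of $W$, for a fixed $v$ and with $1$ in place of $\|W\|_B$.

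Let $\sigma_c$, $c\in\mathbb Z^k$, be independent symmetric signs. For a triple $\bu=(u_0,u_1,u_2)$ of bounded complex functions, put
\[
Z_\xi(\bu)=\E_\sigma A_\xi\big(u_0+\sigma_{c(\cdot)}u_1+\sigma_{c(\cdot)-v}u_2\big)-A_\xi(u_0),\qquad\Psi(\bu)=\E[S_\ba(\xi)Z_\xi(\bu)].
\]
The function $\Psi$ is entire on every finite-dimensional space of triples. In \eqref{AG}, the average over the signs of the $j$-fold product equals $\prod u_0(x_i)$ unless two of the points involve a common sign. Two such points are within $C\delta$ of each other. Hence
\begin{equation}\label{apriori}
|Z_\xi(\bu)|+|\Psi(\bu)|\le C_N\delta^k\qquad\text{whenever }\|\bu\|_\infty\le N .
\end{equation}
If $\bu$ is real and within $\eta_1/3$ of $(1,0,0)$, every argument of $A_\xi$ lies in $\mathcal D$, so $\E|Z_\xi(\bu)|\le2G$. Put $\lambda=\min(1,G/\delta^k)$, and choose $\eps'>0$ with $(1-\eps')^3\ge1-\eps$. By H\"older's inequality, for such $\bu$,
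\begin{equation}\label{real}
|\Psi(\bu)|\le\|S_\ba\|_{1/\eps'}\,\|Z_\xi(\bu)\|_1^{1-\eps'}\|Z_\xi(\bu)\|_\infty^{\eps'}\le C\delta^k\lambda^{1-\eps'}.
\end{equation}

For every $K'$ there is $N=N(K',\eps')$ such that all entire functions $\phi$ satisfy
\[
\max_{|z|\le K'}|\phi|\le\Big(\max_{[-1,1]}|\phi|\Big)^{1-\eps'}\Big(\max_{|z|\le N}|\phi|\Big)^{\eps'}.
\]
This is Hadamard's three-circles theorem for $\phi((w+1/w)/2)$ on $1\le|w|\le N$. We apply it twice, using \eqref{apriori} for the last factor. First, on lines through $(1,0,0)$ with real direction, \eqref{real} gives $|\Psi(\bu)|\le C\delta^k\lambda^{(1-\eps')^2}$ for all real $\bu$ with $\|\bu\|_\infty\le6K$. Next, on the lines ${\rm Re}\,\bu+z\,{\rm Im}\,\bu$ we obtain
\begin{equation}\label{complex}
|\Psi(\bu)|\le C\delta^k\lambda^{1-\eps}\le CG^{1-\eps}\delta^{k\eps}\qquad\text{for complex $\bu$ with }\|\bu\|_\infty\le3K .
\end{equation}
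By the symmetry of $T_\xi$, the coefficient of $z_1\cdots z_j$ in $\Psi(\sum_{i\ge3}z_ig_i,\,z_1g_1,\,z_2g_2)$ is
\[
\int_{\BB^j}\E[T_\xi(\bx)S_\ba(\xi)]\,\one\{c(x_2)-c(x_1)=v\}\prod_ig_i(x_i)\,d\bx .
\]
Cauchy's estimate on the torus $|z_i|=3K/j$, together with \eqref{complex} and $j^j\le3^jj!$, proves the assertion.

If $\delta=1$, run the same argument with $Z_\xi(u)=A_\xi(u)$, and take the coefficient of $z_1\cdots z_j$ in $\Psi(\sum_iz_ig_i)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cell}}

Suppose that, for a given $\bx$, we have periodic functions $\psi^i=\sum_\nu(1+|\nu|)^{-s}\psi^i_\nu e_\nu$ with $\psi^i(x_l)=\one\{i=l\}$. Set
\begin{equation}\label{theta}
\theta_\nu=\rho\sum_{i=1}^j\one_V(x_i)\,\psi^i_\nu\,\zeta_i .
\end{equation}
Then $F_{\xi+\theta}(x_i)=F_\xi(x_i)+\rho\one_V(x_i)\zeta_i$ for all $i$. Adding the noise thus amounts to shifting $\xi$ by $\theta$.

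\begin{proof}[The case $k=1$]
Under both priors take $p\equiv1$ and $\xi\sim\pi$. Given $\bx$ and $i$, let $\delta_1\le\dots\le\delta_{\beta+1}=r$ be the distances from $x_i$ to its nearest neighbours, with missing distances set to $1$. Let
\[
\psi^i(x)=\chi\Big(\frac{x-x_i}r\Big)\prod_l\frac{x-x_l}{x_i-x_l},
\]
the product running over the (at most) $\beta$ nearest neighbours. The $\ell^2$ analogue of \eqref{bump} has $r^{1/2-s}$ on the right. So
\[
\Big(\sum_\nu|\psi^i_\nu|^2\Big)^{1/2}\le Cr^{1/2-s}\prod_{l=1}^\beta\frac r{\delta_l}=\frac{Cr^{-3/4}}{\delta_1\cdots\delta_\beta}.
\]
Apply Lemma \ref{lem:shift} with $q=2$. The linear term vanishes on averaging over the centred $\zeta_i$. Given $\bx$, the two laws of the marks are therefore within
\[
C\sum_i\min\big(1,\ \rho^2r^{-3/2}(\delta_1\cdots\delta_\beta)^{-2}\big)
\]
in total variation, where $r$ and the $\delta_l$ depend on $i$. For $t\ge\rho$,
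\[
\int_{[0,1]^\beta}\min\big(1,t^2(\delta_1\cdots\delta_\beta)^{-2}\big)\,d\delta_1\cdots d\delta_\beta\le Ct\log^{\beta-1}(1/\rho),
\]
and the same bound holds with fewer variables. Take $t=\rho r^{-3/4}$, which is integrable in $r$ on $(0,1)$. There are at most $j^{\beta+2}$ choices of $i$ and of its neighbours. Summing over $j$ with the Poisson weights gives the result.
\end{proof}

\begin{proof}[The case $k\ge2$]
Let $\mathcal C_0$ be the convex hull of the laws $\int\mathsf P^0_{\xi,p}\,\pi(d\xi\mid E)$, where $p\in\mathcal D$ and $\pi(E)>0$. Let $\mathcal C_1$ be the convex hull of the laws $\int\mathsf P^1_{\xi,p}\,\pi(d\xi)$, $p\in\mathcal D$. Both sets are dominated by $\mu=\int(\mathsf P^0_{\xi,1}+\mathsf P^1_{\xi,1})\,\pi(d\xi)$. Let $\gamma$ be their distance in $L^1(\mu)$. It suffices to show that $\gamma\le C\rho^k$.

By the Hahn--Banach theorem, some Borel function bounded by $1$ separates $\mathcal C_0$ from $\mathcal C_1$ with gap $\gamma$. After subtracting a constant we obtain $T$, with $|T|\le2$, whose mean is at most $0$ on $\mathcal C_0$ and at least $\gamma$ on $\mathcal C_1$.

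Fix $p\in\mathcal D$. Since $E$ is arbitrary, $A_\xi(p)\le0$ for $\pi$-almost all $\xi$. Let $T_{\xi,\zeta}(\bx)$ be the value of $T$ with the noisy marks. The condition on $\mathcal C_1$ and $e^{\int p}\ge1$ then give
\begin{equation}\label{dual}
\gamma+\E|A_\xi(p)|\le\sum_{j\ge1}\frac1{j!}\int_{\BB^j}\E\big[T_{\xi,\zeta}(\bx)-T_\xi(\bx)\big]\prod_ip(x_i)\,d\bx .
\end{equation}

Let $\psi^i$ be the kernel of Lemma \ref{lem:interp} with the roles of $x_1$ and $x_i$ exchanged, and define $\theta$ by \eqref{theta}. Outside a set of measure $jC^j\rho^k$ we have $T_{\xi,\zeta}=T_{\xi+\theta}$. Replacing the former by the latter changes the right side of \eqref{dual} by at most $C\rho^k$. We then expand by Lemma \ref{lem:shift}, with a fixed $q>k/\kappa$.

\textit{The remainder.} Let ${\rm sep}(\bx)=\min_{i\ne l}|x_i-x_l|$, taken to be $1$ if $j=1$. A $\delta$-local kernel vanishes at $\bx$ unless $\delta\ge{\rm sep}(\bx)/2$. By Lemma \ref{lem:interp}(ii),
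\[
\E\|\theta\|_1^q\le C^j\min\big(1,\rho/{\rm sep}(\bx)\big)^{\kappa q}.
\]
As $\kappa q>k$, the integral of this over $\BB^j$ is at most $C^j\rho^k$. The remainders thus contribute at most $C\rho^k$ to \eqref{dual}.

\textit{The terms of order $1\le t<q$.} Insert \eqref{theta} and average over the $\zeta_i$, whose moments are bounded uniformly in $\vartheta$. Each resulting term is a bounded multiple of
\[
\frac1{j!}\int_{\BB^j}\E[T_\xi(\bx)S_\ba(\xi)]\ \rho^t\psi^{i_1}_{\nu_1}(\bx)\cdots\psi^{i_t}_{\nu_t}(\bx)\prod_ig_i(x_i)\,d\bx ,
\]
where each $g_i$ is $p$ or $p\one_V$, so that $|g_i|\le2$. Split $\psi^{i_1}$ into its local pieces. This replaces $\rho^t\psi^{i_1}_{\nu_1}\cdots\psi^{i_t}_{\nu_t}$ by a sum of $\delta$-local functions with $\delta\ge\rho$. For each $\delta$, the sum of their $B$-norms over all pieces, indices and frequencies is at most $C^j(\rho/\delta)^\kappa$, by Lemma \ref{lem:interp}(ii).

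Apply Lemma \ref{lem:pair} with $\eps=\kappa/(2k)$ and with $K$ large enough to make the series in $j$ converge. These terms contribute at most
\[
C\sum_{\delta\ge\rho}(\rho/\delta)^\kappa G^{1-\eps}\delta^{k\eps}\le CG^{1-\eps}\rho^{k\eps}.
\]

All these bounds are uniform in $p$. Taking the supremum over $p\in\mathcal D$ in \eqref{dual} and using Young's inequality,
\[
\gamma+G\le C\rho^k+CG^{1-\eps}\rho^{k\eps}\le G+C'\rho^k .
\]
Since $G$ is finite, $\gamma\le C'\rho^k$.
\end{proof}

\subsection{Proof of Theorem \ref{th:lower}}

\begin{proof}
We compare Poisson processes on $\Sk\times\R^m$, writing $du$ for the uniform probability on $\Sk$. By decreasing $\eta$, we may assume that $\M_F\in\mathfrak M_k$ whenever $\|F\|_{C^\beta}\le\eta$.

\textit{Step 1: gluing the cells.} Let $h=c_1n^{-1/k}$. Take a maximal $h$-separated set $\{u_b\}\subset\Sk$ for the geodesic distance. It has $O(n)$ points, and its Voronoi cells $V_b$ partition the sphere. Let $\Theta_b(x)=\exp_{u_b}(8hx)$ for $x\in\BB$. Each point of the sphere lies in at most $N_0=N_0(k)$ of the sets $\Theta_b(\BB)$, and $\chi(4x)=1$ on $\Theta_b^{-1}(V_b)$. Given parameters $(\xi_b,p_b)$ for each cell, put
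\[
f=c_2h^\beta\sum_b\big(\chi(4\,\cdot)F_{\xi_b}\big)\circ\Theta_b^{-1},\qquad p=\prod_bp_b\circ\Theta_b^{-1}.
\]
Outside $\Theta_b(\BB)$, the $b$-th summand is $0$ and the $b$-th factor is $1$.

Choose $c_2$ so that $\|f\|_{C^\beta}\le\eta/2$; note also that $\|f\|_{C^1}\le Ch^{\beta-1}$. Choose $\eta_1$ so that $((1+\eta_1)/(1-\eta_1))^{N_0+1}\le1+\eta/2$. Choose $c_1$ so that the measure $8n\,du$ has density at most $1$ in every chart $\Theta_b$. Let $\Pi^b_0,\Pi^b_1$ be the priors of Proposition \ref{prop:cell} for
\[
V=\Theta_b^{-1}(V_b),\qquad\rho=R/(c_2h^\beta),\qquad\vartheta=h^{\beta-1/2}.
\]

Draw the parameters of the cells independently, and then a Poisson process of intensity $4n\,p(u)\,du$. In experiment $\mathsf E_0$ the priors are $\Pi_0^b$ and the mark of $u$ is $f(u)$. In experiment $\mathsf E_1$ the priors are $\Pi_1^b$ and the mark is $f(u)+R\zeta$.

Pass from $\mathsf E_0$ to $\mathsf E_1$ one cell at a time. At step $b$, change $\Pi_0^b$ to $\Pi_1^b$ and switch on the noise in $V_b$. Condition on the parameters of the other cells. The part of the process outside $\Theta_b(\BB)$ is then unaffected by the step, and independent of the part inside. Before and after the step, the part inside is obtained from the local experiment by the same randomized map:
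\begin{itemize}
\item retain each point with probability equal to the chart density of $4n\,du$ times the other factors of $p$;
\item multiply its mark by $c_2h^\beta\chi(4x)$ and add the other summands of $f$;
\item add $R\zeta$ if it lies in a cell treated before $b$.
\end{itemize}
So each step costs at most the bound of Proposition \ref{prop:cell}. Since $R\le c_0r_{n,k}$, summing over the $O(n)$ cells gives, for all $k\ge1$ and large $n$,
\begin{equation}\label{E01}
{\rm TV}(\mathsf E_0,\mathsf E_1)\le Cc_0^k .
\end{equation}

\textit{Step 2: passing to exact parallel sets.} The noise in $\mathsf E_1$ is not supported on a parallel set. We correct this with an oscillation too fine for the sample to resolve. Put
\[
\sigma=R\vartheta,\qquad\ell=h^{2+1/(4\beta)} .
\]
Since $R\le Ch^{\beta+1}$, we have $R=o(\ell)$ and $\sigma\log n=o(\ell^\beta)$.

Take smooth functions $\chi_i$ on $\Sk$ with $\sum\chi_i^2=1$, with supports of diameter $O(\ell)$ and bounded overlap, and with derivatives of order $t$ bounded by $C\ell^{-t}$ for $t\le\beta$. Let $g=\sigma\sum_i\chi_iZ_i$, where the $Z_i$ are independent standard Gaussian vectors in $\R^m$, each conditioned on $|Z_i|\le\log n$. Then $\|g\|_{C^\beta}=o(1)$, $\|g\|_{C^1}\le h^{\beta-1}$ and $\|g\|_\infty=o(R)$. The law of each $g(u)$ is within $o(n^{-3})$ of that of $\sigma Z$ in total variation.

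Fix $f$ and $p$, and let $F=f+g$, so that $\M_F\in\mathfrak M_k$. Put $S_g=\iota^{-1}(B(\M_F,R))$. We have the identity
\[
|\iota(u,v)-\iota(u',v')|^2=|v-v'|^2+(1+v_1)(1+v_1')|u-u'|^2
\]
and the bound $|v-F(u)|\le|v-F(u')|+Ch^{\beta-1}|u-u'|$. By the Cauchy--Schwarz inequality, with $\epsilon_n=Ch^{2\beta-2}$,
\begin{equation}\label{sandwich}
\{|v-F(u)|\le R\}\subset S_g\subset\{|v-F(u)|\le(1+\epsilon_n)R\}.
\end{equation}
The identity also shows that whether $(u,v)\in S_g$ depends only on the values of $g$ within $2R$ of $u$. Define
\[
\lambda(u,v)=\mathbb P(|v-f(u)-\sigma Z|\le R),\qquad\bar\lambda(u,v)=\mathbb P_g((u,v)\in S_g).
\]
Given $f$ and $p$, experiment $\mathsf E_1$ is the Poisson process with intensity $4np\lambda/(\omega_mR^m)$ relative to $du\,dv$. We claim that, uniformly in $(u,v)$ and for large $n$,
\begin{equation}\label{lam}
\lambda-n^{-3}\le\bar\lambda\le(1+o(1))\lambda+n^{-3}.
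\end{equation}
The first inequality follows from \eqref{sandwich}. For the second, put $\tilde v=v-f(u)$ and let $\varphi_\sigma$ be the density of $\sigma Z$. By \eqref{sandwich},
\[
\bar\lambda\le o(n^{-3})+(1+\epsilon_n)^m\int_{|z|\le R}\varphi_\sigma(\tilde v-(1+\epsilon_n)z)\,dz .
\]
The points where the argument of $\varphi_\sigma$ exceeds $\sigma\log n$ in norm contribute $o(n^{-3})$. At the other points the integrand is at most $(1+o(1))\varphi_\sigma(\tilde v-z)$, because $\epsilon_nR\log n/\sigma=Ch^{\beta-3/2}\log n\to0$. This proves \eqref{lam}.

Let $\varpi(u,v)$ be the point of $[1-\eta_1,1]$ nearest to $\lambda/\bar\lambda$, with $\varpi=1$ where $\bar\lambda=0$. By \eqref{lam}, $|\varpi\bar\lambda-\lambda|\le n^{-3}$ for large $n$. Let $\mathsf E_2$ be the experiment with the priors of $\mathsf E_1$, an independent $g$, and intensity
\begin{equation}\label{E2}
4n\,p(u)\,\varpi(u,v)\,\one_{S_g}(u,v)/(\omega_mR^m).
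\end{equation}

Given $f$ and $p$, this process is a thinning of the Poisson process of intensity $8n/(\omega_mR^m)$ on $\{|v-f(u)|\le2R\}$. Except with probability $O(n^2\ell^k)=o(1)$, the $u$-coordinates of the latter are more than $C\ell$ apart. On that event the thinning decisions involve disjoint sets of the $Z_i$, so they are independent. Thus $\mathsf E_2$ is, conditionally on $f$ and $p$, within $o(1)$ of the Poisson process of intensity $4np\varpi\bar\lambda/(\omega_mR^m)$.

This intensity differs from that of $\mathsf E_1$ by $o(1)$ in $L^1$. Indeed, the region $|v-f(u)|\le2R$ contributes $O(n^{-2})$, and its complement contributes $O(n\,\mathbb P(|Z|>1/\vartheta))$. All the bounds are uniform in $f$ and $p$, so
\begin{equation}\label{E12}
{\rm TV}(\mathsf E_1,\mathsf E_2)=o(1).
\end{equation}

\textit{Step 3: fixed sample size.} Map $\mathsf E_0$ and $\mathsf E_2$ into $\R^d$ by $\iota$, whose Jacobian is $(1+v_1)^k$. Let $n$ be large and condition on all the parameters. The normalized intensity of $\mathsf E_0$ is $\eta$-uniform on $\M_f$, because $\|f\|_{C^1}\to0$. The normalized intensity \eqref{E2} is $\eta$-uniform on $B(\M_{f+g},R)$. Both total intensities are at least $2n$.

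With probability $1-o(1)$ there are therefore at least $n$ points, and $n$ of them chosen at random form an i.i.d.\ sample from the normalized intensity. Apply $\varphi$ to these points. By \eqref{E01} and \eqref{E12}, the sum of its two average errors is at least $1-Cc_0^k-o(1)$. It remains to choose $c_0$ small.
\end{proof}

\section{Computational aspects and open questions}\label{sec:final}

\noindent\textit{Computing the test}. The constraints \eqref{field} and $Q_z(z)=0$ are linear in the coefficients of the polynomials. So $\Gamma_n$ is obtained from $nd$ linear programs, each with $O(n)$ variables and $O(n^2)$ constraints. The statistic depends only on $\beta$ and the data; $\tau$ and $L$ enter only through the cutoff $\gamma_0$. The event $\{\Gamma_n<\gamma_0\}$ certifies that no manifold of $\mathfrak M$, of any dimension, contains the sample. We make no computational claim for $\hat R_n$.

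\

\noindent\textit{What is not settled here}. For $k\ge2$ the lower bound uses densities that are almost uniform but not smooth. If the density is known to be smooth, or exactly uniform, pooling many pairs may lower the threshold. Theorem \ref{th:test} covers additive Gaussian noise, but Theorem \ref{th:lower} is proved only for the parallel model. Finally, the dependence of the constants on the ambient dimension has not been examined.

\end{document}
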